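# Exact Multifractal Dimensions of Weakly Modulated Fibonacci Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrally averaged fractal dimensions of Fibonacci wavefunctions have been measured in resonator chains and compared with a renormalization scheme built for strong modulation. We solve the opposite regime, with complete proofs. For a hopping ratio $\rho$ close to one, we obtain the leading correction to $\overline{D_q^\psi}$ in closed form for every $q>0$. It is linear in $\epsilon=|\ln\rho|$, for example $\overline{D_2^\psi}=1-\epsilon/\pi+o(\epsilon)$. The largest intensities follow a different law, $1-\alpha_{\min}\sim\ln2/\ln(1/\epsilon)$, and are not carried by the central state. Both results come from a cascade of rare Bragg resonances, and both also hold for on-site modulation.

## I. Introduction

Waves in quasicrystals are critical. As at an Anderson transition [1], their intensities are described by a continuum of exponents, and the Fibonacci chain is the standard model of this behavior [2]. Reisner *et al.* [3] measured the spectrally averaged dimensions $\overline{D_q^\psi}$ and the singularity spectrum $f(\alpha)$ in chains of 55 microwave resonators with hopping ratio $\rho=0.64$.

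The theory available for comparison is limited. Exact exponents are known for special states, notably the central one [4,5]. Averages over all states rest on the renormalization scheme of Niu and Nori [6], developed for wavefunctions by Thiem and Schreiber [7] and by Macé, Jagannathan and Piéchon [8]. This scheme assumes $\rho\ll1$.

Near the periodic chain, earlier work mostly concerns the energy spectrum. Sire and Mosseri computed the gaps perturbatively [9]. Rüdinger and Sire obtained the multifractal dimensions of the *spectrum* to first order [10], which is the closest precedent for our work. Damanik and Gorodetski proved that the gaps open linearly, that the dimension of the spectrum falls linearly, and that solutions obey non-sharp power bounds [11]. To our knowledge, the corresponding exponents of the *wavefunctions* have not been determined.

In this work we determine them, together with the exponent of the largest intensity. The idea of counting rare resonances scale by scale goes back to work on critical random matrices [12]. The comparison of the trace map with a torus automorphism is used in Ref. [11]. Our study is purely analytical.

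## II. Weakly modulated Fibonacci chains

Let $F_1=F_2=1$ and $F_{j+1}=F_j+F_{j-1}$, and let $\phi=1/\omega=(1+\sqrt5)/2$. The words $W_1=B$, $W_2=A$, $W_{j+1}=W_jW_{j-1}$ have lengths $F_j$. We consider

$$t_{i-1}\psi(i-1)+v_i\psi(i)+t_i\psi(i+1)=E\psi(i)$$

on a ring of $N=F_n$ sites following $W_n$, with an arbitrary Bloch phase. There are two versions.

* In the hopping model, $v_i=0$, $t_i\in\{t_A,t_B\}$ is positive, $\rho=t_A/t_B$ and $\epsilon=|\ln\rho|$. Both $\rho<1$ and $\rho>1$ are allowed.
* In the on-site model, $t_i=1$, $v_i\in\{v_A,v_B\}$ and $\sinh\epsilon=|v_A-v_B|/2$.

For a normalized eigenstate let $\chi_q=\sum_i|\psi(i)|^{2q}$, and let $\langle\cdot\rangle$ be the average over the $N$ states. As in Ref. [3],

$$(q-1)\big(1-\overline{D_q^\psi}\big)=\operatorname{Lim}\frac{\ln\langle N^{q-1}\chi_q\rangle}{\ln N},\qquad \alpha_{\min}=-\operatorname{Lim}\frac{\ln\max_{\psi,i}|\psi(i)|^2}{\ln N}.$$

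Here Lim denotes the upper or the lower limit as $n\to\infty$ at fixed $\epsilon>0$. Our results hold for both. We write $L=\ln(1/\epsilon)$.

## III. Multifractal dimensions

Define

$$\Phi_q(s)=\frac1{2\pi}\int_0^{2\pi}\Big(1+\frac{\cos\varphi}{\sqrt{1+s^2}}\Big)^q d\varphi .$$

**Theorem 1.** *For every $q>0$ and every real $p$, as $\epsilon\to0$,*

$$\operatorname{Lim}\frac{\ln\big\langle (N^{q-1}\chi_q)^p\big\rangle}{\ln N}=\frac{4\epsilon}{\pi^2}\int_0^\infty\big[\Phi_q(s)^p-1\big]ds+o(\epsilon).\tag{1}$$

Take $p=1$ and integrate the binomial series of $\Phi_q$ term by term. This gives

$$\boxed{\;\overline{D_q^\psi}=1-\frac{q\,\epsilon}{2\pi}\;{}_3F_2\Big(1-\frac q2,\frac{3-q}2,\frac12;\,2,2;\,1\Big)+o(\epsilon).\;}\tag{2}$$

| $q$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\lim_{\epsilon\to0}(1-\overline{D_q^\psi})/\epsilon$ | $2(4-\pi)/\pi^2$ | $1/\pi$ | $3/(2\pi)$ | $17/(8\pi)$ |

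The entry $q=1$ refers to the mean Shannon entropy and follows by convexity in $q$. Likewise, convexity in $p$ allows differentiation of Eq. (1) at $p=0$. This gives the typical dimensions, defined through $\langle\ln\chi_q\rangle$, for instance

$$D_2^{\rm typ}=1-\frac4\pi\big(\sqrt{3/2}-1\big)\epsilon+o(\epsilon).$$

Typical and averaged dimensions thus differ already at first order.

The renormalization formula, Eq. (34) of Ref. [8], depends on $\rho$ through two ratios of the form $\lambda(\rho)^q/\lambda(\rho^q)$, with $\lambda$ smooth at $\rho=1$. Such a ratio has no term linear in $\ln\rho$, so the formula predicts $1-O(\epsilon^2)$. It reaches the correct periodic limit, but it misses the whole leading correction. (Reference [3] uses a higher-order variant, which we have not analyzed.)

## IV. Singularity spectrum $f(\alpha)$ of the wavefunctions

Write Eq. (2) as $(q-1)(1-\overline{D_q^\psi})=\epsilon A(q)+o(\epsilon)$. The Legendre transform gives the top of the singularity spectrum,

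$$\alpha=1-\epsilon A'(q)+o(\epsilon),\qquad f=1-\epsilon\,[qA'(q)-A(q)]+o(\epsilon).$$

This is not a parabola, however weak the modulation. Since $A(q)$ grows roughly as $2^q$, a second regime appears at large $q$.

**Theorem 2.** *As $\epsilon\to0$,*

$$\alpha_{\min}=1-\frac{\ln2+o(1)}{\ln(1/\epsilon)}.\tag{3}$$

*Moreover, for $q=\kappa\log_2(1/\epsilon)$ with fixed $\kappa>0$,*

$$(q-1)\big(1-\overline{D_q^\psi}\big)\to\max(\kappa-1,0).\tag{4}$$

By Eq. (4), the high-intensity flank of the Legendre spectrum becomes a straight line: $f\to1-x$ at $\alpha=1-x\ln2/L$, for $0<x<1$.

In the experiment, $\alpha_{\min}$ belongs to the central state [3]. For $\rho<1$, the exact exponent of that state [4,8] expands as $1-2\epsilon/(3\ln\phi)+O(\epsilon^2)$. Equation (3) shows that in long, weakly modulated chains other states have far higher peaks.

## V. Cascade of Bragg resonances

Both theorems follow from a law for individual states. Let $\nu$ be the fraction of states above $E$ in the periodically repeated chain. The $l$th band from the top contains one eigenvalue of the ring and corresponds to $\nu\in[(l-1)/N,\,l/N]$.

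The gap with label $m$ lies at $\nu=m\omega \bmod 1$. Define the detuning from it by

$$s_m=\pi^2|m|\,|\nu-m\omega|_{\mathbb Z}/\epsilon,$$

where $|\cdot|_{\mathbb Z}$ is the distance to the nearest integer. Set $K=L^4$ and call $m$ *active* if $s_m\le K$. Let

$$\Psi(s)=\ln\frac{\Phi_q(\min(s,K))}{\Phi_q(K)},\qquad g(Y)=L^3\min\big(K^{-2},\epsilon^2Y^{-4}\big),$$

$$Y_j=\pi\operatorname{dist}\big((\nu F_j,\nu F_{j-1}),\mathbb Z^2\big).$$

**Proposition.** *For small $\epsilon$ and $q>0$, every eigenstate satisfies*

$$\ln(N^{q-1}\chi_q)=\sum_{0<|m|\le N}\Psi(s_m)+O\Big(\sum_{j\le n}g(Y_j)\Big)+O_\epsilon(1),\tag{5}$$

$$\ln\big(N\max_i|\psi(i)|^2\big)\le\mathcal N\ln2+O(n/K)+O_\epsilon(1),\tag{6}$$

*where $\mathcal N$ is the number of active labels with $0<|m|\le N$.*

Physically, each active label multiplies the intensity by the two-wave pattern $1+\cos\varphi/\sqrt{1+s_m^2}$. Such labels occur at the rate $4\epsilon\,ds/\pi^2$ per unit of $\ln N$, which explains the linear law. Each at most doubles the peak intensity, and successive ones differ in size by a factor of at least about $1/\epsilon$. This explains Eq. (3). Appendices A–C prove the Proposition, and Appendices D and E prove the theorems.

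## VI. Conclusion

We have obtained the exact leading multifractal exponents of weakly modulated Fibonacci chains, for all positive moments and for the largest intensity. The results are asymptotic, with $N\to\infty$ taken first. They give no error bar at $N=55$ and $\rho=0.64$, and they do not cover $q<0$ or the edge states of open chains. A natural test on a resonator platform would be the slope $1/\pi$ of $1-\overline{D_2^\psi}$ against $|\ln\rho|$, which should be the same on both sides of $\rho=1$.

## Appendix A: Transfer matrices in a moving frame

Throughout, $\epsilon$ is small, $\theta=\epsilon^{1/3}$ and $\eta=\theta L$. The constants in $c$, $C$, $O(\cdot)$ and $\asymp$ do not depend on $\epsilon$, $n$ or the state. A subscript $\epsilon$ allows dependence on $\epsilon$. Constants in estimates of moments may depend on $q$ and $p$.

### 1. Normal form

The vector $u=(\psi(i),t_{i-1}\psi(i-1))$ is advanced one site by

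$$\begin{pmatrix}(E-v_i)/t_i&-1/t_i\\ t_i&0\end{pmatrix}.$$

The matrices $M_j$ of the words $W_j$ obey $M_{j+1}=M_{j-1}M_j$, which also defines $M_0$. Their half-traces satisfy [13]

$$x_{j+1}=2x_jx_{j-1}-x_{j-2},$$
$$x_{j+1}^2+x_j^2+x_{j-1}^2-2x_{j+1}x_jx_{j-1}-1=\sinh^2\epsilon .$$

Here $x_0=\cosh\epsilon$ in the hopping model and $x_0=1$ in the on-site model.

At an eigenvalue, $|x_n|\le1$. It follows that *no two consecutive terms of $x_1,\dots,x_n$ exceed one in modulus* [14]. Indeed, the first such pair would satisfy $|x_jx_{j+1}|>|x_{j-1}|$. (For $j=1$ in the hopping model, $|x_1x_2|>e^\epsilon$.) The recursion propagates these inequalities and gives $|x_n|>1$, a contradiction. Solving the invariant for $x_j$ then gives $|x_j|\le1+\sinh\epsilon$ for $2\le j\le n$.

The commutator $Q_j=M_jM_{j-1}M_j^{-1}M_{j-1}^{-1}$ has trace $2\cosh2\epsilon$ and obeys $Q_{j+1}=Q_j^{-1}$. Choose a real unimodular basis in which $Q_j=\operatorname{diag}(\mu_j^2,\mu_j^{-2})$, with $\mu_j=e^{(-1)^j\epsilon}$. Since $Q_jM_{j+1}=M_jM_{j-1}$ has the same trace as $M_{j+1}$, we have for $j\ge2$

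$$M_j=\begin{pmatrix}\xi_j\mu_j&\beta_j\\ \gamma_j&\xi_j/\mu_j\end{pmatrix},\qquad \xi_j=\frac{x_j}{\cosh\epsilon},\qquad\beta_j\gamma_j=\xi_j^2-1.$$

The entries of $M_{j+1}=M_{j-1}M_j$ read

$$\beta_{j+1}=\mu_j^{-1}(\xi_{j-1}\beta_j+\xi_j\beta_{j-1}),\qquad \gamma_{j+1}=\mu_j(\xi_{j-1}\gamma_j+\xi_j\gamma_{j-1}),\tag{A1}$$

$$\beta_j\gamma_{j-1}=\mu_j\xi_{j+1}-\xi_j\xi_{j-1},\qquad\beta_{j-1}\gamma_j=\xi_{j+1}/\mu_j-\xi_j\xi_{j-1}.\tag{A2}$$

In particular,

$$|\beta_j\gamma_{j-1}-\beta_{j-1}\gamma_j|=2|\xi_{j+1}|\sinh\epsilon.\tag{A3}$$

Let $\|\beta\|_j$ and $\|\gamma\|_j$ be the lengths of the pairs $(\beta_j,\beta_{j-1})$ and $(\gamma_j,\gamma_{j-1})$. They are nonzero because $\operatorname{tr}Q_j\ne2$. Put

$$r_j^2=\|\beta\|_j/\|\gamma\|_j,\qquad\delta_j^2=\|\beta\|_j\|\gamma\|_j.$$

*Frame $j$* is the basis rescaled by $\Lambda_j=\operatorname{diag}(r_j^{1/2},r_j^{-1/2})$, so that $\beta\to\beta/r_j$ and $\gamma\to r_j\gamma$. In this frame both pairs have length $\delta_j$. By (A2), $\delta_j\le C$ for $3\le j<n$.

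### 2. Comparison with rotations

**Lemma 1.** *Let $3\le j<n$ and $\delta_j\ge C_0\sqrt\epsilon$, with $C_0$ a large constant. In frame $j$, the matrices $M_j$ and $M_{j-1}$ are rotations up to $O(\epsilon/\delta_j)$. Moreover, $r_{j+1}/r_j=1+O(\epsilon/\delta_j^2)$.*

*Proof.* By (A3), in frame $j$ we have $\gamma_i=\pm\beta_i+O(\epsilon/\delta_j)$ for $i=j,j-1$, with a common sign.

Suppose the sign is $+$. Then $x_i^2=1+\beta_i^2+O(\epsilon)$. One of the two indices has $|x_i|\le1$, and hence $\beta_i,\gamma_i=O(\sqrt\epsilon)$. Therefore $|x_jx_{j-1}|\ge1+c\delta_j^2$. By (A2) and the trace recursion, both $x_{j+1}$ and $x_{j-2}$ equal $x_jx_{j-1}+O(\sqrt\epsilon\,\delta_j)$. Thus two consecutive traces exceed one in modulus, which is impossible.

So the sign is $-$, and the matrices are close to rotations by some angles $\vartheta$ and $\vartheta'$. In frame $j$, the pairs $(\gamma_{j+1},\gamma_j)$ and $-(\beta_{j+1},\beta_j)$ both equal $(\sin(\vartheta+\vartheta'),\sin\vartheta)+O(\epsilon/\delta_j)$. This vector has length $\asymp\delta_j$, which gives the last claim. ∎

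Write $\mathcal R(\vartheta)$ for the rotation by $\vartheta$, and let $j_0=\lceil\log_\phi(1/\epsilon)\rceil$.

**Lemma 2.** *For $j_0\le j<n$ and $i=j,j-1$, we have $M_i=\mathcal R(\pi\nu F_i)+O(\sqrt\epsilon)$ in frame $j$.*

*Proof.* Lift each one-site matrix to the line of polar angles, with $\pi/2\mapsto\pi$. Let $k_j$ be the translation number of the resulting lift of $M_j$. Oscillation theory gives $k_n=\pi\nu F_n$ [15].

In frame $j$, both $M_j$ and $M_{j-1}$ are within $O(\sqrt\epsilon)$ of rotations. This is Lemma 1 if $\delta_j\ge C_0\sqrt\epsilon$, and otherwise they are close to $\pm1$. Their lifts are therefore translations by $k_j$ and $k_{j-1}$ up to $O(\sqrt\epsilon)$. Hence $k_{j+1}=k_j+k_{j-1}+O(\sqrt\epsilon)$.

Put $f_j=k_j-\pi\nu F_j$. Then

$$f_{j+1}-\phi f_j=-\omega(f_j-\phi f_{j-1})+O(\sqrt\epsilon),$$

so $f_j-\phi f_{j-1}=O(\sqrt\epsilon+\phi^{-j})$. Iterating downward from $f_n=0$ gives $f_j=O(\sqrt\epsilon+\phi^{-j})$. ∎

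It follows that $\delta_j\le C(Y_j+\sqrt\epsilon)$, and that $\delta_j\asymp Y_j$ when $Y_j\gg\sqrt\epsilon$.

## Appendix B: Crossing a resonance

### 1. Arithmetic

For any sequence $f$, introduce the orthonormal components

$$f_j^+=\frac{\phi f_j+f_{j-1}}{\sqrt{1+\phi^2}},\qquad f_j^-=\frac{f_j-\phi f_{j-1}}{\sqrt{1+\phi^2}}.$$

The Fibonacci recursion multiplies them by $\phi$ and $-\omega$, respectively.

Every integer pair can be written $(P_j,P_{j-1})$, with $P_i=lF_i+mF_{i-1}$. Let $\Delta=\nu-l-m\omega$ and

$$y_i=\nu F_i-P_i=\Delta F_i-m(-\omega)^i.$$

The quantities $Y_j^\pm=\pi|y_j^\pm|$ are

$$Y_j^+=\pi5^{-1/4}|\Delta|\,\phi^{j-1/2},\qquad Y_j^-=\pi5^{1/4}|m+\Delta/\sqrt5|\,\phi^{1/2-j}.\tag{B1}$$

A level $j\in[j_0,n-3)$ is *quiet* if $Y_j\ge\theta$. A *resonance* is a maximal run $a\le j<b$ of non-quiet levels. It is *complete* if it is not cut by the ends of this range. We put $\zeta=\theta(b-a)$.

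Along a resonance the nearest integer pair follows the Fibonacci recursion. It therefore has a single label $m$, and $Y_j^2=(Y_j^+)^2+(Y_j^-)^2$. For a complete resonance, with $s=s_m$, Eq. (B1) gives

$$Y_a^-\asymp Y_b^+\asymp\theta,\qquad \phi^a\asymp|m|/\theta,\qquad Y_j^+Y_j^-=\epsilon s\,[1+O(\epsilon^2)],\qquad\min_jY_j^2\asymp\epsilon s.$$

In any resonance, all but $O(L)$ levels have $Y_j^2\le K\epsilon$.

Different resonances have different labels, since $Y_j^2$ is convex in $j$ for a fixed label. Suppose one resonance ends at $b$ and the next, with label $m'$, starts at $a'$. Because $\omega$ is badly approximable,

$$c\le|m-m'|\,|(m-m')\omega|_{\mathbb Z}\le C\,\theta\phi^{a'}\cdot\theta\phi^{-b}.$$

Thus resonances are separated by at least $w_0=\lfloor\log_\phi(c\theta^{-2})\rfloor$ quiet levels, for a suitable $c$.

### 2. Transfer across a resonance

**Lemma 3.** *For a resonance, let $d=|\ln(r_b/r_a)|$ and*

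$$\hat T=\Lambda_a^{-1}M_a^{\sigma_a}\cdots M_{b-1}^{\sigma_{b-1}}\Lambda_b,\qquad\sigma_j\in\{0,1\}.$$

*(i) $\|\hat T\|^2=e^{d+O(\zeta)}$, up to a bounded factor if the resonance is incomplete.*

*(ii) If it is complete and $\zeta\le1$, then $\pm e^{-d/2}\hat T=\operatorname{diag}(1,e^{-d})+O(\zeta)$, up to an exchange of axes that is the same for all $\hat T$.*

*(iii) If it is complete and $s>K$, then $d=O(1/s)$. If it is complete and $b-a\le L^5$, then*

$$\tanh d=(1+s^2)^{-1/2}+O(\epsilon^{1/6}).$$

*Proof.* Replace $M_j$ by $(-1)^{P_j}M_j$, which preserves the recursion. By Lemma 2, $\xi_j=1+O(\theta^2)$ along the resonance. Then (A1) becomes

$$\beta^+_{j+1}=\phi\beta_j^++O(\theta^2\|\beta\|_j),\qquad\beta^-_{j+1}=-\omega\beta_j^-+O(\theta^2\|\beta\|_j),\tag{B2}$$

and likewise for $\gamma$.

Let $B_j=\max|\beta_j^\pm|$ and $G_j=\max|\gamma_j^\pm|$. Once $|\beta^+|\ge|\beta^-|$, this inequality persists. So, up to factors $1+O(\theta^2)$, the ratio $B_{j+1}/B_j$ first equals $\omega$, takes at most one intermediate value, and then equals $\phi$. The same holds for $G_j$.

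Use auxiliary frames with $\tilde r_j^2=B_j/G_j$. After exchanging the axes if necessary, $\tilde r_{j+1}/\tilde r_j\ge1-C\theta^2$ at every step, and this ratio exceeds $3/2$ between the two turning points. Before and after these points, $B_jG_j$ changes geometrically. It stays between $c\epsilon$ and $C\theta^2$ by (A3), so there are only $O(L)$ such steps.

Always $\tilde r_j\asymp r_j$. At the two ends of a complete resonance, Lemma 1 gives $\tilde r_j/r_j=1+O(\epsilon/\theta^2)=1+O(\theta)$.

In the auxiliary frames, $\hat T$ is $(\tilde r_b/\tilde r_a)^{1/2}$ times

$$\prod_{j=a}^{b-1}[1+O(\theta)]\operatorname{diag}(1,\tilde r_j/\tilde r_{j+1}).$$

This gives (ii) and the upper bound in (i). For the lower bound, apply the factors successively to the vector $(1,0)$. Each changes its slope by $O(\theta)$, and all but $O(L)$ of them also shrink the slope by a factor of at most $2/3$. The slope therefore stays $O(\eta)$, and each factor multiplies the first component by $1+O(\theta)$.

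If $s>K$, Lemma 1 applies at every level and gives $d\le C\sum_j\epsilon Y_j^{-2}\le C/s$.

Finally let $b-a\le L^5$. By Lemma 2, with relative errors $O(\epsilon^{1/6})$,

$$\beta_a^-=-\pi r_ay_a^-,\quad\gamma_a^-=\pi y_a^-/r_a,\quad\beta_b^+=-\pi r_by_b^+,\quad\gamma_b^+=\pi y_b^+/r_b.$$

By (B2), $\beta_a^+=\phi^{a-b}\beta_b^++O(\theta\zeta\|\beta\|_a)$, and likewise for $\gamma$. Equation (A3) says that $|\beta_a^+\gamma_a^--\beta_a^-\gamma_a^+|=2\epsilon[1+O(\theta^2)]$. Substituting, and using $\theta^3=\epsilon$, we find

$$1=s\,[\sinh d+O(\epsilon^{1/6}\cosh d)]+O(\zeta).$$

Divide by $\sqrt{1+s^2}\cosh d$. The result states that the angles in $[0,\pi/2]$ with sines $\tanh d$ and $(1+s^2)^{-1/2}$ differ by $O(\epsilon^{1/6})$. ∎

## Appendix C: Intensity of a single state

We prove the Proposition for every real solution $\psi$ at the energy $E$, normalized on $W_n$. Complex eigenstates follow by separating real and imaginary parts, which costs only constant factors.

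The word $W_n$ decomposes into *level-$j$ blocks* $W_j$ and $W_{j-1}$. Inside a level-$b$ block, a level-$a$ block lies at an offset $X=\sum_{a\le j<b}\sigma_jF_j$ and is reached by the matrix $M_a^{\sigma_a}\cdots M_{b-1}^{\sigma_{b-1}}$. From now on $\mathbb E$ is the average over a uniformly chosen site of a given block.

### 1. Equidistribution of phases

For real $\tau$, for $a\le j<b$, and for any weight $|w|\le1$ depending on the type of the level-$a$ block, we claim that

$$\big|\mathbb E\,we^{i\tau X}\big|\le C\,\frac{\phi^{a-j}+\phi^{j-b}}{|1-e^{i\tau F_j}|}.\tag{C1}$$

To see this, put $z_k=e^{i\tau F_k}$. Let $S_k$ be the sum of $we^{i\tau X}$ over the level-$a$ blocks of $W_k$, with the relative block length absorbed in $w$. Then $S_{k+1}=S_k+z_kS_{k-1}$, and $1-z_k$ obeys the same recursion. Hence so does

$$V_{j,k}=(1-z_j)S_k-(1-z_k)S_j.$$

We have $V_{j,j}=0$ and $|V_{j,j+1}|=|V_{j-1,j}|=\dots=|V_{a-1,a}|\le4$. Thus $|V_{j,k}|\le4F_{k-j}$ for $k\ge j$. Since $|S_j|\le C\phi^{j-a}$, dividing by $F_b/F_a$ gives (C1).

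We use two kinds of *mixing windows*.

* The first is any run of $w_1=2\lceil\log_\phi\theta^{-2}\rceil$ quiet levels. Some $j$ next to its midpoint has $|\nu F_j|_{\mathbb Z}\ge c\theta$, so $\mathbb E\,we^{2\pi i\nu X}=O(\theta)$.
* The second is the run of $w_0$ levels after a resonance. For an integer $k\ge1$ with $k\theta$ small, choose $j$ such that $kY_j^+$ is close to a small fixed constant. Then $\phi^{j-b}\asymp1/(k\theta)$, and (C1) gives the following bound, which is trivial for larger $k$:

$$\mathbb E\,we^{2\pi ik\nu X}=O(k\theta).\tag{C2}$$

### 2. Mean intensity of a block

The mean of $\psi^2$ over a block $W_j$ is a quadratic form $H_j$ in the entering vector $u$. In frame $j$, let

$$h_j=\tfrac14\operatorname{tr}(H_j+H_{j-1}),\qquad e_j=\max_{i=j,j-1}\|H_i/h_j-1\|\le3.$$

Thus $e_j$ measures how far the two forms are from a common scalar.

Consider $O(L)$ quiet levels $a\le j<b$, and put $\Sigma=\sum_j\epsilon Y_j^{-2}=O(\eta)$. By Lemmas 1 and 2, each transfer matrix from frame $b$ to frame $a$ equals

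$$\mathcal R\big(\pi\nu X+O(L\sqrt\epsilon)\big)+O(\Sigma).\tag{C3}$$

The forms $H_b$ and $H_{b-1}$ are averages of $H_a$ and $H_{a-1}$ transported by these matrices. Hence $e_b\le C(e_a+\Sigma)$ when $e_a$ is small.

On a mixing window more is true. The traceless parts rotate by twice the angle in (C3), so they average to $O(\theta e_ah_a)$. The proportions of the two block types in $W_b$ and $W_{b-1}$ are bounded below and agree up to $O(\phi^{-2(b-a)})$. Therefore, for any $e_a$,

$$e_b\le C(\Sigma+\theta e_a),\qquad h_b\ge\tfrac12(1-C\eta)\min(\operatorname{tr}H_a,\operatorname{tr}H_{a-1}),\tag{C4}$$

with the traces taken in frame $a$.

### 3. Decomposition into segments

Let $I_j$ be the mean of $\psi^2$ over the level-$j$ block containing a random site. Then $N^{q-1}\chi_q=\mathbb E(I_2/I_n)^q$.

For a segment of levels from $a$ to $a'$, the ratio $R=I_a/I_{a'}$ has mean exactly one, given the level-$a'$ block. Consequently,

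$$|\ln\mathbb ER^q|\le|q-1|\ln\max R,\qquad\ln\mathbb ER^q=O(y^2)\ \text{ if }|R-1|\le y\le\tfrac12.\tag{C5}$$

Bounds on $\mathbb ER^q$ that are uniform in the block multiply over successive segments. We divide the levels as follows.

* The *bottom segment* runs from level 2 to the end of the first mixing window above $j_0$.
* The *top segment* consists of the last three levels, extended down to the start of any resonance whose window does not fit below $n-3$. It is merged with the bottom segment if they overlap.
* Every other resonance, together with its window, is a *resonant segment*.
* The remaining levels form *quiet stretches*.

By (C4), $e_j=O(\eta)$ at the end of every mixing window.

**Quiet stretches.** Cut a stretch into windows of length $w_1$, the last possibly shorter. By (C4), the value of $e$ at successive window starts obeys $e^{(k+1)}\le C\Sigma_k+e^{(k)}/2$. Inside a window, $e_j\le C(e^{(k)}+\Sigma_k)$. In particular $e_j=O(\eta)$ throughout, including at the start of the next resonance.

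A single level has $|R-1|\le C(e_j+\epsilon/Y_j)=O(\eta)$. By (C5) and the Cauchy–Schwarz inequality, the stretch contributes to $\ln(N^{q-1}\chi_q)$ the amount

$$O\Big(L\eta^2+L^2\sum_j\epsilon^2Y_j^{-4}\Big).\tag{C6}$$

**Resonant segments.** Let $u$ be the entering vector in frame $b+w_0$. Lemma 3(i) and (C3) give

$$I_a\le h_a|u|^2e^{d+C(\eta+\zeta)},\qquad \operatorname{tr}H_b,\ \operatorname{tr}H_{b-1}\ge h_ae^{d-C(\eta+\zeta)}.$$

Applying (C4) to the window, we obtain

$$R\le2e^{C(\eta+\zeta)}.\tag{C7}$$

If $b-a\le L^5$, Lemma 3(ii) and (C3) give more precisely

$$I_a=h_a|u|^2\cosh d\,\big[1+\tanh d\cos2\varphi+O(\eta+\zeta)\big].$$

Here $\varphi=\varphi_0+\pi\nu X$, and $X$ is the offset of the level-$b$ block. By (C2), $\mathbb E\cos2\varphi=O(\theta)$, so

$$R=1+\tanh d\,\cos2\varphi+O(\eta+\zeta).\tag{C8}$$

There are three cases.

1. If $s>K$, then $\zeta=O(\eta)$ and $|R-1|\le C(1/s+\eta)$. The contribution is $O(s^{-2}+\eta^2)$.
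2. If $s\le K$ and $b-a\le L^5$, use Lemma 3(iii), (C2) and Fejér approximation of the Hölder function $(1+\tanh d\cos2\varphi)^q$. The contribution is $\ln\Phi_q(s)+O(\epsilon^c)=\Psi(s)+O(K^{-2})$.
3. If $b-a>L^5$, then (C5) and (C7) give $\Psi(s)+O(1+\zeta)$, since $\Psi$ is bounded.

**End segments.** If an end segment contains no resonance, then $R\le C_\epsilon$, because $R$ is at most the ratio of the block lengths. Otherwise, the forms $H_a$ and $H_{a-1}$ are within a factor $C_\epsilon$ of $h_a$. At the top this follows from $e_a=O(\eta)$. At the bottom it follows by compactness in $E$, since $a$ is bounded in terms of $\epsilon$.

The word $W_{b+3}$ contains three copies of $W_b$, entered with the vectors $u$, $M_{b+1}u$ and $M_bM_{b+1}u$. These cannot all be parallel, since $M_b$ and $M_{b+1}$ have no common eigenvector. In frame $b$ the two matrices are bounded and have commutator trace $2\cosh2\epsilon$. Compactness therefore gives $H_{b+3}\ge c_\epsilon\operatorname{tr}H_b$.

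The $O(L)$ levels of the segment outside the resonance cost only a factor $C_\epsilon$. Lemma 3(i) then gives $R\le C_\epsilon e^{C\zeta}$.

### 4. Proof of the Proposition

Each error above is bounded by the terms $g(Y_j)$ of its own or an adjacent segment.

* On quiet levels $g=L^3\epsilon^2Y_j^{-4}$, which covers the sum in (C6).
* Every resonance has a level with $g\ge L^3\theta^2=L\eta^2$. This covers the terms in $\eta^2$.
* The central level of a complete resonance has $g\asymp L^3\max(s,K)^{-2}$. This covers the remaining errors in cases 1 and 2.
* All but $O(L)$ levels of a resonance have $g=L^{-5}$. This covers case 3 and the terms $C\zeta$ of the end segments.

Apart from $O_\epsilon(1)$ exceptions, the active labels with $|m|\le N$ correspond one to one to the resonant segments with $s\le K$. This proves Eq. (5).

For Eq. (6), multiply the bounds on $\max R$. These are $1+C\eta$ for a quiet level, $1+C/K$ in case 1, and (C7) in cases 2 and 3. The values of $\zeta$ sum to at most $\theta n$. ∎

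## Appendix D: Averaging over the spectrum

### 1. Counting labels

Let $J$ be an interval of length at most one. Among $M$ consecutive integers $m$, the number with $m\omega\in J \bmod 1$ is

$$M|J|+O\big(1+\sqrt{M|J|}\big).\tag{D1}$$

Indeed, rescale the lattice $(m,m\omega+l)$, preserving area, so that the counting rectangle becomes a square. The rescaled lattice has no short vector, because $|m\omega|_{\mathbb Z}\ge c/|m|$.

The same inequality shows that two distinct labels $|m|\le|m'|$ active at the same $\nu$ satisfy

$$|m'|\ge c|m|/(K\epsilon).\tag{D2}$$

A label $m$ is active on an interval of length $\asymp K\epsilon/|m|$. Consider the larger labels in a given unit range of $\ln|m'|$ whose intervals meet this one. By (D1) and (D2),

$$\text{their total length is at most }CK\epsilon\text{ times the length of this interval.}\tag{D3}$$

### 2. Factorization

Assign the scale $x=\ln|m|$ to the term $\Psi(s_m)$, and $x=j\ln\phi$ to $g(Y_j)$.

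The function $\Psi$ is Lipschitz, uniformly in $\epsilon$. For $q<1$ this follows from $1+\cos\varphi/\sqrt{1+s^2}\ge c[s^2+(\varphi-\pi)^2]$ for $s\le1$. By (D2), the terms with scale below $x$ have a sum whose derivative in $\nu$ is $O(e^x/\epsilon)$. This has two consequences.

First, the average over bands may be replaced by $\int_0^1d\nu$, at the cost of a factor $C_\epsilon$.

Second, let $S_k$ be sums of terms from ranges of scales that start at $x_k$ and are separated by at least $10L$. Divide $[0,1]$ into cells $J$ of length $\asymp\epsilon^{-4}e^{-x_k}$. All earlier sums are constant on each cell up to $O(\epsilon^5)$. Integrating from the last range to the first, we find that $\int e^{\sum_kS_k}d\nu$ lies between the products of the smallest and of the largest cell averages $\operatorname{av}_Je^{S_k}$. The error is a factor $e^{O(\epsilon^5)}$ per range. Ranges with $x_k<4L$ contribute only a factor $C_\epsilon$.

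We need two cell averages. By (B1) and (D1), the fraction of $J$ on which $Y_j<y$ is $O(y^2)$ for $y\ge\sqrt\epsilon$. Hence

$$\operatorname{av}_J\,g(Y_j)=O(L^3\epsilon/K)=O(\epsilon/L).\tag{D4}$$

Next let $f$ be bounded and supported in $[0,K]$. A label whose active interval lies in $J$ contributes $2\epsilon(\pi^2|m|)^{-1}\int f\,ds$ to the integral over $J$. Summing over both signs of $m$ in a range of length $\ell\ge1$, Eq. (D1) gives

$$\operatorname{av}_J\sum_mf(s_m)=\frac{4\epsilon\ell}{\pi^2}\int_0^\infty f\,ds+O(\epsilon^2\ell).\tag{D5}$$

### 3. Proof of Theorem 1

Split the scales of the labels into long ranges of length $\ell=L^{3/2}$, separated by short ranges of length $10L$.

By (D2), a long range contains $O(\sqrt L)$ active labels. By (D3) and (D5), it contains two or more on a fraction $O(K^2\epsilon^2\ell^2)$ of a cell. Therefore

$$\operatorname{av}_J\,e^{p\sum\Psi(s_m)}=1+\frac{4\epsilon\ell}{\pi^2}\int_0^\infty(e^{p\Psi}-1)\,ds+O\big(e^{C\sqrt L}K^2\epsilon^2\ell^2\big).$$

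The last term is $o(\epsilon)$. Since $\Phi_q(s)=1+O(s^{-2})$, the integral converges to the one in Eq. (1). The long ranges fill a fraction $1-o(1)$ of all scales. Their total contribution $S_0$ to Eq. (5) thus satisfies

$$\operatorname{Lim}\frac{\ln\int e^{pS_0}d\nu}{\ln N}=\frac{4\epsilon}{\pi^2}\int_0^\infty(\Phi_q^p-1)\,ds+o(\epsilon).\tag{D6}$$

Let $S_1$ be the sum of $|\Psi(s_m)|$ over the short ranges and of all the terms $g(Y_j)$. For each fixed $z>0$, we claim that $\int e^{zS_1}d\nu\le C_\epsilon N^{o(\epsilon)}$.

A short range contains boundedly many active labels. By (D5), its cell average is $1+O(\epsilon L)$, and there is one such range per length $\ell$. These terms therefore give $N^{O(\epsilon/\sqrt L)}$.

For the terms $g(Y_j)$, use consecutive ranges of length $10L$, on each of which their sum is bounded. Factorize the even and the odd ranges separately. By (D4), each class gives $N^{O(\epsilon/L)}$. Hölder's inequality combines the three bounds and proves the claim.

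By Eq. (5), $\ln(N^{q-1}\chi_q)=S_0+O(S_1)+O_\epsilon(1)$. For any fixed $r>1$, Hölder's inequality now gives

$$c_\epsilon N^{-o(\epsilon)}\Big(\int e^{pS_0/r}d\nu\Big)^{r}\le\big\langle(N^{q-1}\chi_q)^p\big\rangle\le C_\epsilon N^{o(\epsilon)}\Big(\int e^{rpS_0}d\nu\Big)^{1/r}.$$

Apply (D6), let $\epsilon\to0$, and then let $r\to1$. ∎

## Appendix E: The largest intensities

We prove Theorem 2. As before, $n\to\infty$ is taken before $\epsilon\to0$.

### 1. Upper bounds

By (D2),

$$\mathcal N\le[1+o(1)]\frac{\ln N}{L}+1.\tag{E1}$$

Together with Eq. (6), this gives $1-\alpha_{\min}\le[\ln2+o(1)]/L$.

For $q=\kappa\log_2(1/\epsilon)$ we have $2^q=\epsilon^{-\kappa}$ and $q/K\to0$. Equation (6) then gives

$$N^{q-1}\chi_q\le\big(N\max|\psi|^2\big)^q\le C_\epsilon\,\epsilon^{-\kappa\mathcal N}N^{o(1)}.$$

Iterating (D3), the set of $\nu$ having an active label in each of $k$ prescribed unit ranges has measure at most $(CK\epsilon)^k$. Summing over the choices of ranges gives, for $z\ge1$,

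$$\int z^{\mathcal N}d\nu\le(1+CK\epsilon z)^{Cn}.$$

The same bound holds for the band average, up to a factor $C_\epsilon$. Indeed, all but $O(1)$ of the active labels keep $s_m\le2K$ across the band, and the argument applies with $2K$ in place of $K$.

Take $z=1/(K\epsilon L)$, for which this bound is $N^{o(1)}$. Bounding the remaining factor $(\epsilon^{-\kappa}/z)^{\mathcal N}$ by (E1), we obtain

$$\langle N^{q-1}\chi_q\rangle\le C_\epsilon N^{\max(\kappa-1,0)+o(1)}.$$

### 2. Lower bounds

Start from the interval on which $s_m\le1/L$, for $m=1$. By (D1), there is a label $m'\asymp mL/\epsilon$ with $m'\omega$ in the middle half of this interval. The interval on which $s_{m'}\le1/L$ is then nested in the first one.

Repeat the construction as long as the intervals have length at least $2/N$. This produces $k=[1-o(1)]\ln N/L$ labels. The last interval contains a whole band, and hence an eigenstate.

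For this state, all but $O_\epsilon(1)$ of the labels give resonant segments with $s\le1/L$. Each has $b-a=O(L)$, because the next resonance starts $O(L)$ levels later. By Lemma 3(iii), $\tanh d=1-o(1)$.

Fix a small $y>0$. By (C2) and (C8), each of these segments has $R\ge2-y$ with conditional probability at least $c(y)>0$. Every other segment has $\max R\ge1$, and $\mathbb ER^q\ge1$ for $q\ge1$. Hence

$$N\max|\psi|^2\ge c_\epsilon(2-y)^k,\qquad N^{q-1}\chi_q\ge c_\epsilon\big[c(y)(2-y)^q\big]^k.$$

Letting $\epsilon\to0$ and then $y\to0$, the first inequality completes the proof of Eq. (3).

In the second, $c(y)^k=N^{-o(1)}$, and the state has weight $1/N$ in the spectral average. The limit in Eq. (4) is therefore at least $\kappa-1$. It is also at least zero, since $N^{q-1}\chi_q\ge1$ for $q\ge1$. ∎
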